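\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dtn}{\Delta_{2,n}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Torsion in the homology of the tropical moduli spaces $\Delta_{2,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

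\begin{abstract}
Chan proved that the moduli space $\dtn$ of $n$-marked tropical curves of genus $2$ and total length $1$ is $n$-connected of dimension $n+2$. Its homotopy type is therefore determined by two Betti numbers and the torsion in $H_{n+1}(\dtn;\ZZ)$. We prove that this group has $p$-torsion for every prime $p$ between an absolute constant and $n^{c\log\log n}$. In particular, with finitely many exceptions, each prime occurs for all large $n$. The torsion comes from logarithmic vector fields on the resonance arrangement. The same classes give torsion in the homology of ordered configuration spaces of the torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta_{g,n}$ be the moduli space of stable $n$-marked tropical curves of genus $g$ and total edge length $1$. It is the boundary complex of the Deligne--Mumford compactification of $\mathcal{M}_{g,n}$ \cite{acp}, and its rational homology computes the top-weight cohomology of $\mathcal{M}_{g,n}$. In genus $0$ and $1$ it is a wedge of spheres up to homotopy \cite{vogtmann,cgp}, so nothing is lost by working over $\QQ$. In genus $2$ the basic result is the following.

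\begin{thm}[Chan \cite{chan}]\label{t:chan}
The $(n+2)$-dimensional complex $\dtn$ is $n$-connected. In particular its reduced integral homology lies in degrees $n+1$ and $n+2$.
\end{thm}

Write $A_n$ for the torsion subgroup of $H_{n+1}(\dtn;\ZZ)$. Theorem~\ref{t:chan} and \cite[Example 4C.2]{hatcher} give
\[
\dtn\ \simeq\ \bigvee S^{n+2}\ \vee\ \bigvee S^{n+1}\ \vee\ M(A_n,n+1),
\]
where the last summand is a Moore space. The numbers of spheres were computed for $n\le 8$ in \cite{chan} and for $n\le 11$ in \cite{bcgy}, and they are bounded from below in \cite{gh}. Much less is known about $A_n$. The cyclic theta subcomplex of \cite{chan} has $2$-torsion in its homology, and a later version of that paper shows that $A_n\neq 0$ for odd $n\ge5$. We know of no earlier example of odd torsion in genus~$2$.

We show that $A_n$ is very large. All logarithms of numbers are to base $2$.

\begin{thm}\label{t:main}
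There is a constant $c>0$ with the following property. Let $n\ge 4$, let $q>1$ be a power of an odd prime $p$, and put $m=\min(n,p)$. If
\[
q\le m^{\,c\log\log m},
\]
then $H_{n+1}(\dtn;\ZZ)$ has a subgroup $(\ZZ/q)^N$ with $N\ge m^{(\log m)/3}$.
\end{thm}

Taking $q=p$, and treating $p\le n$ and $p>n$ separately, we obtain:

\begin{cor}\label{c:primes}
There is a constant $p_0$ such that, for $n\ge4$, the group $H_{n+1}(\dtn;\ZZ)$ has $p$-torsion for every prime $p$ with
\[
p_0\le p\le n^{\,c\log\log n}.
\]
\end{cor}

Thus the largest torsion prime grows faster than any polynomial in $n$. For large $n$, the space $\dtn$ is not a wedge of spheres even after $n!$ is inverted. The proof has the following by-product.

\begin{thm}\label{t:torus}
In the situation of Theorem~\ref{t:main}, suppose that $p>n$. Then $(\ZZ/q)^N$ also embeds in $H_{n-2}(\Conf_n(S^1\times S^1);\ZZ)$, where $\Conf_n$ denotes the ordered configuration space.
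\end{thm}

We do not determine $A_n$. In particular, we do not know whether every prime divides the order of some $A_n$: our construction divides by a factorial that is a unit only at large primes. The constants are effective, but $p_0$ is enormous and we have not tried to optimize it.

The main idea is a connection with the \emph{resonance arrangement}, which consists of the hyperplanes $\sum_{i\in I}s_i=0$ for nonempty $I\subseteq\{1,\dots,r\}$. A polynomial vector field that is tangent to this arrangement modulo a prime power gives a torsion class for $\dtn$, with $n$ of order $2^r$. Suitable vector fields come from presentations of cyclic groups by $0/1$ matrices, and a matrix of size $r$ can present any cyclic group of order up to $r^{\varepsilon r}$, for some fixed $\varepsilon>0$.

The paper is organized as follows. Section~\ref{s:model} describes the top cohomology of $\dtn$ in terms of free Lie algebras. Section~\ref{s:classes} turns vector fields into torsion classes, and Section~\ref{s:pres} constructs the presentations. Section~\ref{s:trace} gives an invariant that detects the classes. Theorems~\ref{t:main} and~\ref{t:torus} are proved in Sections~\ref{s:proof} and~\ref{s:torus}.

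Several ingredients come from earlier work. Section~\ref{s:model} is a $p$-local version of material in \cite{bcgy,gh,tw}, and the Lie algebra coinvariants that appear there are studied in characteristic zero in \cite{powell}. That the resonance arrangement is complicated enough to see every prime is suggested by K\"uhne's universality theorem \cite{kuhne}. Ziegler \cite{ziegler} showed that logarithmic vector fields of arrangements depend on the characteristic. The use of parity functions to produce large integers from $0/1$ matrices, in Lemma~\ref{l:small}, goes back to \cite{lindstrom,hastad,av}. Finally, Allcock--Corey--Payne \cite{alcp} found $2$- and $3$-torsion in the homology of $\Delta_{4,0}$. That torsion comes from automorphisms of graphs, whereas our primes divide the order of no automorphism group.

\section{The spaces $\dtn$ and free Lie algebras}\label{s:model}

\subsection{Free Lie algebras}
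Fix a prime $p\ge5$ and let $\Lambda=\ZZ_{(p)}$. Let $L\subset T$ be the free Lie algebra and the free associative algebra over $\Lambda$ on a finite alphabet, which will be clear from the context; see \cite{reutenauer}. The algebra $T$ is a cocommutative Hopf algebra in which the letters are primitive. We let $L$ act on $T$, on $\Sym^iL$, and on tensor products of these by the adjoint action, and we write $M_L=M/(L\cdot M)$. To form this quotient it is enough to divide by the action of the letters. When the alphabet has $n$ letters, $M[n]$ denotes the part of $M$ of degree one in each letter.

Let $F_iT$ be the span of the products of at most $i$ elements of $L$. The associated graded Hopf algebra is $\Sym L$. For $i<p$ we regard $\Sym^iL$ as an $L$-submodule of $F_iT$ by symmetrization. In degrees less than $p$ this gives $T=\bigoplus_i\Sym^iL$.

An element of degree $a<p$ in a letter $x$ can be \emph{polarized}: substitute $x_1+\dots+x_a$ for $x$, take the part of degree one in each $x_i$, and divide by $a!$. Setting every $x_i$ equal to $x$ recovers the original element.

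\subsection{The top cohomology of $\dtn$}
Let $\Theta$ be the graph with two vertices joined by three edges, and let $\Gamma=S_2\times S_3$ be its automorphism group. The module $W=H^1(\Theta;\Lambda)$ is spanned by classes $e_1,e_2,e_3$ dual to the edges, with $e_1+e_2+e_3=0$. The group $S_3$ permutes these classes, and $S_2$ acts by $\pm1$. Let $\Pi\in\Lambda[\Gamma]$ be the idempotent of the character $\det W$, which is the sign of the permutation of the edges.

Put
\[
H=(T\otimes T)_L ,
\]
and filter $H$ by the images of the modules $\sum_{i+j=k}F_iT\otimes F_jT$. We identify $\Sym L\otimes\Sym L$ with $\Sym(W\otimes L)$ using the basis $e_1,e_2$.

\begin{prop}\label{p:model}
There is an action of $\Gamma$ on $H[n]$, preserving the filtration, with the following properties.
\begin{enumerate}
\item $H^{n+2}(\dtn;\Lambda)\cong\Pi H[n]$. Hence the $p$-primary part of $A_n$ is isomorphic to the torsion submodule of $\Pi H[n]$.
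\item The action commutes with the maps $H[n]\to H[n']$ that substitute a multilinear Lie word for a letter.
\item If $n<p$, then the $k$th graded piece of $H[n]$ is $\Sym^k(W\otimes L)_L[n]$, with $\Gamma$ acting through $W$.
\end{enumerate}
\end{prop}

\begin{proof}
The bridge locus in $\dtn$ is a contractible subcomplex, and its complement is $(\sigma\times\Conf_n(\Theta))/\Gamma$, where $\sigma$ is the open $2$-simplex of edge lengths \cite[\S\S3--4]{chan}. The group $\Gamma$ acts on the orientation of $\sigma$ by $\det W$, and its order is a unit in $\Lambda$. So
\[
H^{n+2}(\dtn;\Lambda)\cong\Pi\, H^n_c(\Conf_n(\Theta);\Lambda).
\]
For a finite complex $X$, the group $H^*_c(\Conf_n(X))$ is the cohomology of $X^n$ relative to the union of the diagonals, so it is a homotopy functor of $X$. We may therefore collapse the third edge and replace $\Theta$ by a wedge $R$ of two circles, with vertex $*$.

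Now use the cell structure of \cite[\S2]{bcgy}. An $n$-cell of $\Conf_n(R)$ records the order of the points on each of the two open edges, so
\[
H_c^n(\Conf_n(R-*);\Lambda)=(T\otimes T)[n].
\]
An $(n-1)$-cell has one point at the vertex. Up to sign, its coboundary is the adjoint action of that letter on the pair of words formed by the other points. Thus $H^n_c(\Conf_n(R);\Lambda)=H[n]$. This proves (1), the second sentence following by universal coefficients.

Each element of $\Gamma$ acts through a based self-map of $R$. Such a map is a composite of maps that pinch, fold, reverse and permute circles. On the tensor powers of $T$ these induce the product, the coproduct, the antipode and permutations of factors. All of them commute with $L$ and with substitutions of Lie words, and all of them preserve the filtration. On the associated graded they induce the action through $W$. This proves (2). It also proves (3), since for $n<p$ the filtration of $T\otimes T$ is split $L$-equivariantly by symmetrization.
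\end{proof}

\section{Logarithmic vector fields give torsion classes}\label{s:classes}

Fix an even integer $r$ with $4\le r<p$. Define
\begin{align*}
d\colon \Sym^{r-1}L\otimes L&\longrightarrow\Sym^{r-2}L\otimes L,\\
u_1\cdots u_{r-1}\otimes u&\longmapsto\sum_i u_1\cdots\widehat{u_i}\cdots u_{r-1}\otimes[u_i,u].
\end{align*}
We first pass from the cokernel of $d$ to $H$, and then produce torsion in that cokernel.

Let $z$ be a distinguished letter, and let $\mu\colon\Sym^{r-2}L\otimes L\to\Sym^{r-1}L$ be multiplication. For $\omega\in\Sym^{r-2}L\otimes L$ not involving $z$, let $w(\omega)\in H$ be the class of
\[
z\,\omega-\mu(\omega)\otimes z\ \in\ \Sym^{r-1}L\otimes L,
\]
where $z$ multiplies the symmetric factor of $\omega$. Call a class in $H$ \emph{negligible} if it comes from $F_{r-2}T\otimes T+T\otimes F_0T$.

\begin{lemma}\label{l:w}
\
\begin{enumerate}
\item If $\zeta$ does not involve $z$, then $w(d\zeta)=0$.
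\item Suppose that $n<p$ and that $w(\omega)$ is a torsion element of $H[n]$. Then $\Pi w(\omega)-\frac23w(\omega)$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta=U\otimes u$ with $U=u_1\cdots u_{r-1}$, and let $U_i$ be $U$ with $u_i$ omitted. Since $z$, $u_i$ and $u$ act by zero on coinvariants, in $H$ we have
\begin{align*}
0&=\sum_i[z,u_i]U_i\otimes u+U\otimes[z,u]\\
&=z\sum_i u_i\cdot(U_i\otimes u)+(u\cdot U)\otimes z.
\end{align*}
In the first sum the terms containing $[u_i,u_j]$ cancel in pairs, leaving $z\,d\zeta$. Also $u\cdot U=-\mu(d\zeta)$. This proves (1).

(2) Classes of filtration less than $r$ are negligible, so we work in the $r$th graded piece. There, every summand $(\Sym^iL\otimes\Sym^jL)_L$ with $(i,j)\ne(r-1,1)$ is negligible.

Write $\Sym^{r-1}L\otimes L=\Sym^rL\oplus S_{(r-1,1)}L$. The module $(\Sym^rL)_L[n]$ is a summand of $T_L[n]$, which is free on the cyclic words. So the torsion class $w(\omega)$ has no component in it. In the Cauchy decomposition of $\Sym^r(W\otimes L)_L$, the class $w(\omega)$ therefore lies in the summand
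\[
\Sym^{r-2}W\otimes\det W\otimes(S_{(r-1,1)}L)_L,
\]
and it has the form $e_1^{r-2}\otimes(e_1\wedge e_2)\otimes w'$. Since $r$ is even, $\Pi$ replaces $e_1^{r-2}$ by
\[
\tfrac13\big(e_1^{r-2}+e_2^{r-2}+(e_1+e_2)^{r-2}\big).
\]
The coefficient of $e_1^{r-2}$ here is $\frac23$, and the other monomials are negligible.
\end{proof}

Now take the alphabet $x,y_1,\dots,y_r$. Let $E_j$ be the part of $\Sym^jL\otimes L$ of degree one in each $y_i$; it is free over $\Lambda$. Let $s_i$ be the derivation of $L$ that sends $y_i$ to $[x,y_i]$ and kills the other letters. These derivations commute, and they make $d\colon E_{r-1}\to E_{r-2}$ a map of modules over $S=\Lambda[s_1,\dots,s_r]$.

For $I\subseteq[r]=\{1,\dots,r\}$ write $s_I=\sum_{i\in I}s_i$, and use the same notation for the subset sums of any $r$-tuple. On a Lie word of degree one in each $y_i$ with $i\in I$, and free of the other $y_i$, the operator $[x,-]$ acts as $s_I$.

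Write $y^I=\prod_{i\in I}y_i$. By Lazard elimination, the products in which each of the $r$ factors contains exactly one of the letters $y_i$ span a summand of $E_{r-1}$ that is free over $S$, with basis $y^{[r]-i}\otimes y_i$ for $i\in[r]$. For $\zeta\in E_{r-1}$ let $\zeta_i\in S$ be the coefficient of the $i$th basis element. The \emph{vector field of $\zeta$} is
\[
\theta(\zeta)=(s_1\zeta_1,\dots,s_r\zeta_r)\in S^r.
\]

\begin{definition}
Let $\ell$ be a power of $p$. A vector field $\theta\in S^r$ is \emph{logarithmic modulo $\ell$} if $\theta_I\in(s_I,\ell)$ for all nonempty $I\subseteq[r]$.
\end{definition}

\begin{prop}\label{p:cycle}
Let $\theta\in S^r$ be homogeneous of degree $e$ and logarithmic modulo $\ell$, and suppose that $s_i$ divides $\theta_i$ for each $i$. Then there is $\zeta\in E_{r-1}$, of degree $e-1$ in $x$, with $\theta(\zeta)=\theta$ and $d\zeta\in\ell E_{r-2}$.
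\end{prop}

\begin{proof}
Let $\Lie(I)$ be the module of multilinear Lie elements in the $y_i$ with $i\in I$. We look for $\zeta$ of the form
\[
\zeta=\sum_{I\neq\emptyset}\frac{x^{|I|-1}}{(|I|-1)!}\;y^{[r]-I}\otimes u(I),\qquad u(I)\in S\otimes\Lie(I),
\]
where the coefficients in $S$ act on the whole term, and $u(\{i\})=(\theta_i/s_i)\,y_i$. Then $\theta(\zeta)=\theta$. Collecting terms, we see that $d\zeta\equiv0\pmod\ell$ as soon as
\begin{equation}\label{eq:rec}
s_I\,u(I)+\sum_{i\in I}[y_i,u(I-i)]\equiv0\pmod\ell\qquad\text{for }|I|\ge2 .
\end{equation}
It suffices to solve \eqref{eq:rec} over $S/\ell$ and to choose homogeneous lifts.

After inverting the nonzerodivisors $s_I$ in $S/\ell$, the recursion \eqref{eq:rec} has a unique solution, with $u(I)$ homogeneous of degree $e-|I|$. We must show that it has no denominators. As $\Lie(I)$ is a direct summand of the module of associative words, we can check this on the coefficient of each word $y_{i_1}\cdots y_{i_h}$. For $0\le j\le h$ put
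\[
\sigma_j=s_{i_1}+\dots+s_{i_j},\qquad\tau_j=\theta_{i_1}+\dots+\theta_{i_j}.
\]
On coefficients of words, \eqref{eq:rec} is, up to sign, the recursion for divided differences of the values $\tau_j$ at the nodes $\sigma_j$. Divided differences of positive order are unchanged when all nodes, or all values, are translated. So the coefficient in question is
\[
(-1)^{h-1}\,\frac{\det\big(1,\sigma_j,\dots,\sigma_j^{h-1},\tau_j\big)_{0\le j\le h}}{\prod_{j<k}(\sigma_k-\sigma_j)}.
\]
By hypothesis $\tau_k\equiv\tau_j$ modulo $\sigma_k-\sigma_j$. Hence each factor of the denominator divides the numerator. These factors are the forms $s_J$ for distinct sets $J$. Any two of them are part of a system of coordinates, so each is a nonzerodivisor modulo any other. Their product therefore divides the numerator.
\end{proof}

\section{Small presentations of cyclic groups}\label{s:pres}

A \emph{$0/1$ presentation} of an abelian group is a finite set $P$ of generators together with a list of relations $C_1,\dots,C_r\subseteq P$. The relation $C_i$ says that the sum of its elements is zero, and we identify it with this sum in $\ZZ^P$. Empty relations are allowed. Let $A\colon\ZZ^r\to\ZZ^P$ be the matrix with columns $C_i$. For $\gamma\in P$, put
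\[
I_\gamma=\{i:\gamma\in C_i\}.
\]
The rows of $A$ are then the linear forms $s_{I_\gamma}$.

\begin{lemma}\label{l:small}
Let $h\ge2$ and $K=\binom{3h}{h}$. If $1\le\ell<2^{(h-1)K}$, then $\ZZ/\ell$ has a $0/1$ presentation with at most $4K$ generators and at most $4K$ relations, in which one of the generators generates the group.
\end{lemma}

\begin{proof}
Put $M=2^{h-1}$, so that $M+1\le K$. Expanding $\ell$ in base $M$ gives digits $0\le k_i<M$ such that the sequence $\ell_0=0$, $\ell_i=M\ell_{i-1}+k_i$ ends with $\ell_K=\ell$. Let $\alpha_1,\dots,\alpha_K$ be the $h$-element subsets of $[3h]$.

The generators are $a_0,\dots,a_M$ and $b_1,\dots,b_K$, together with an element $g_\beta$ for each $\beta\subseteq[3h]$ with $|\beta|\le h$. There are at most $K$ sets $\beta$ with $|\beta|<h$, because $\binom{3h}{j-1}\le\frac12\binom{3h}{j}$ for $1\le j\le h$. Put
\[
\sigma_\beta=\sum_{\beta'\supseteq\beta}g_{\beta'},\qquad \pi_i=\sum_{|\alpha_i-\beta|\text{ even}}g_\beta,\qquad\pi_0=0 .
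\]
The relations are
\begin{align*}
a_0+a_j&=0&&(1\le j\le M),\\
\sigma_\beta&=0&&(|\beta|<h),\\
b_i+\sigma_{\alpha_i}&=0&&(1\le i\le K),\\
b_i+\pi_{i-1}+a_1+\dots+a_{k_i}&=0&&(1\le i\le K),
\end{align*}
and $b_K=0$. Each is a sum of distinct generators, and the stated bounds hold.

The $\sigma_\beta$ arise from the $g_\beta$ by a unitriangular change of basis. If $\chi_j$ is the indicator of $j\in\beta$, then the indicator of ``$|\alpha_i-\beta|$ is even'' is $\frac12\big(1+\prod_{j\in\alpha_i}(2\chi_j-1)\big)$. This polynomial has integer coefficients and leading coefficient $M$. So $\pi_i-M\sigma_{\alpha_i}$ is an integer combination of the $\sigma_\beta$ with $|\beta|<h$.

The displayed relations now eliminate all generators except $a_1$, one at a time, and they give $\sigma_{\alpha_i}=-b_i=\ell_ia_1$. The relation $b_K=0$ becomes $\ell a_1=0$.
\end{proof}

We also need to know which hyperplanes of the resonance arrangement contain the reduction of $\ker A$ modulo $p$.

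\begin{definition}
A $0/1$ presentation is \emph{tight at $p$} if $|I_\gamma|\ge2$ for all $\gamma$, and the sets $I_\gamma$ are the only nonempty $J\subseteq[r]$ with $s_J(\ker A)\subseteq p\ZZ$.
\end{definition}

\begin{lemma}\label{l:tight}
Suppose that an abelian group has a $0/1$ presentation with $k$ generators and $k'$ relations, and let $p>2k$. Then it has a $0/1$ presentation with $4k+4k'+1$ relations that includes the original generators and is tight at $p$. This presentation remains tight when empty relations are added.
\end{lemma}

\begin{proof}
Replace each generator $\gamma$ by four generators $\gamma_1^+,\gamma_2^+,\gamma_1^-,\gamma_2^-$. Each old relation $C$ has four corresponding copies $C_a^\pm$. The new relations are:
\begin{enumerate}
\item[(a)] $\gamma_a^++\gamma_b^-$, for all $\gamma$ and all $a,b\in\{1,2\}$;
\item[(b)] the copies $C_a^\pm$;
\item[(c)] the sum of all the new generators;
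\end{enumerate}
and any number of empty relations. These present the same group, with $\gamma_a^\pm=\pm\gamma$. Every generator occurs in two relations of type (a).

Suppose $s_J(\ker A)\subseteq p\ZZ$. Then $s_J$ induces a homomorphism $\xi\colon\im A\to\FF_p$ that equals $1$ on the relations in $J$ and $0$ on the others. We must show that $\xi$ is zero or a coordinate function.

For each old generator $\gamma$, consider the $2\times2$ matrix of zeros and ones with entries $\xi(\gamma_a^++\gamma_b^-)$. Its two diagonals have the same sum $n_\gamma\in\{0,1,2\}$. The value of $\xi$ on (c) is $\sum_\gamma n_\gamma$, and this integer is less than $p$. So it is $0$ or $1$. Either all of these matrices vanish, or exactly one is nonzero and its ones fill a single row or column. In the first case put $\xi'=\xi$. In the second case, the row or column corresponds to one new generator, and we obtain $\xi'$ from $\xi$ by subtracting its coordinate function. In both cases $\xi'$ vanishes on (a), and hence on (c).

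Since $C_a^++C_b^-$ is a sum of relations of type (a), we have $\xi'(C_a^\pm)=\pm\varepsilon_C$ for some $\varepsilon_C\in\FF_p$ independent of $a$. The functions $\xi$ and $\xi'$ agree on at least three of the four copies of $C$. So $\varepsilon_C$ and $-\varepsilon_C$ both lie in $\{0,1\}$, which forces $\varepsilon_C=0$. Thus $\xi'=0$.
\end{proof}

\section{A trace that detects the torsion}\label{s:trace}

Let $q$ be a power of $p$. In this section we fix a $0/1$ presentation of $\ZZ/pq$ with $r$ relations and with $|I_\gamma|\ge2$ for all $\gamma$. Let $c_\gamma\in\ZZ$ represent the class of the generator $\gamma$, so that
\begin{equation}\label{eq:rel}
\sum_{\gamma\in C_i}c_\gamma\equiv0\pmod{pq}\qquad\text{for all }i.
\end{equation}
Let $H^z$ be the part of $H$, on the alphabet $x,y_1,\dots,y_r,z$, that has degree one in $z$. The next proposition places no restriction on the degree in $x$. This is what allows $p\le n$ in Theorem~\ref{t:main}.

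\begin{prop}\label{p:trace}
For each $v\in\ker A$ there is a $\Lambda$-linear map $\Phi_v\colon H^z\to\QQ/q\Lambda$ that kills negligible classes and has the following property. If $\zeta\in E_{r-1}$ and $d\zeta=pq\,\omega$, then
\[
\Phi_v(w(\omega))=-\frac1{pq}\sum_{\gamma\in P}c_\gamma\,\theta(\zeta)_{I_\gamma}(v).
\]
\end{prop}

\begin{proof}
Throughout the proof, $L$ and $T$ refer to the alphabet $x,y_1,\dots,y_r$.

\medskip
\emph{Step 1: functionals as functions.}
Let $\cO=\Hom(T,\Lambda)\subset\cO_\QQ=\Hom(T,\QQ)$, with the commutative product dual to the coproduct. The algebra $\cO_\QQ$ is a power series ring, and so is $\Hom(T\otimes T,\QQ)$. Let $\fm$ be the ideal of functionals that vanish at $1$. A product of $j$ elements of $\fm$ vanishes on $F_{j-1}T$. Its value on $u_1\cdots u_j$, with $u_i\in L$, is the permanent of the matrix of values of the factors on the $u_i$.

We treat functionals as functions of a generic group-like element $g$. For a matrix representation $\rho$ of $T$, the symbol $\rho(g)$ stands for the matrix of its coefficient functionals. The element $\log g$ is primitive: it is the first Eulerian idempotent $T\to L\otimes\QQ$. Functionals on $T\otimes T$ are functions of a pair $(g_1,g_2)$. A formula in group-like elements abbreviates the corresponding formula involving the coproduct and antipode.

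Let $t\in\cO$ be the character with $t(x)=1$ and $t(y_i)=0$. Let $\eta_i\in\fm$ be the upper right coefficient of the two-dimensional representation
\[
x\mapsto\diag(v_i,0),\qquad y_i\mapsto E_{12},\qquad y_j\mapsto0\quad(j\ne i).
\]
Then $\eta_i(f(s_i)y_i)=f(v_i)$ for any polynomial $f$, and $\eta_i$ vanishes on the other multihomogeneous parts of $L$. Put $\lambda_i=\eta_i(\log g)$. Taking the logarithm of a triangular $2\times2$ matrix gives
\[
\lambda_i=\eta_i\sum_{j\ge0}\frac{(-1)^j(t^{v_i}-1)^j}{j+1}.
\]
Now $(t-1)^j\in j!\,\cO$, because its value on $x^a$ counts the surjections from $a$ objects to $j$ objects. Also $j!/(j+1)\in p^{-1}\Lambda$ for all $j$. Therefore
\begin{equation}\label{eq:den}
\lambda_i\in p^{-1}\cO .
\end{equation}
From now on $t$ and $\eta_i$ are evaluated at $g_1$, and $\lambda_i$ at $g_2$. We put $Y=\log g_2$ and $\eta^I=\prod_{i\in I}\eta_i$.

\medskip
\emph{Step 2: one functional for each generator.}
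Let $I=I_\gamma$. To simplify notation, assume $I=\{1,\dots,h\}$, and read indices in $I$ modulo $h$. Since $v_I=0$, there are integers $\delta_i$ with $\delta_i-\delta_{i+1}=v_i$ for all $i\in I$. Define an $h$-dimensional representation $\rho$ over $\Lambda[\epsilon_1,\dots,\epsilon_h]/(\epsilon_1^2,\dots,\epsilon_h^2)$ by
\[
\rho(x)=\diag(\delta_i),\qquad\rho(y_i)=\epsilon_iE_{i,i+1}\quad(i\in I),\qquad\rho(y_j)=0\quad(j\notin I).
\]
Write $\tr_I$ for the coefficient of $\epsilon_1\cdots\epsilon_h$ in the trace. Let $G=\rho(g_1)=\diag(t^{\delta_i})+G'$, and let $\lambda_0$ be the coefficient of $x$ in $Y$. Modulo terms of degree at least two in the $\epsilon_i$, we have
\[
G'\equiv\sum_{i\in I}\epsilon_it^{\delta_{i+1}}\eta_iE_{i,i+1},\qquad
\rho(Y)\equiv\lambda_0\rho(x)+\sum_{i\in I}\epsilon_i\lambda_iE_{i,i+1},
\]
and hence
\[
[G,\rho(Y)]\equiv\sum_{i\in I}\epsilon_it^{\delta_{i+1}}\big((t^{v_i}-1)\lambda_i-v_i\lambda_0\eta_i\big)E_{i,i+1}.
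\]
Only these linear terms contribute to $\tr_I(G'^{\,h-1}[G,\rho(Y)])$. The terms containing $\lambda_0$ cancel because $v_I=0$. So
\begin{equation}\label{eq:tr}
\tr_I\big(G'^{\,h-1}[G,\rho(Y)]\big)=t^{\delta_I}\sum_{i\in I}(t^{v_i}-1)\,\eta^{I-i}\lambda_i .
\end{equation}

Each $t^{\delta_i}-1$ is divisible by $t-1$. We can therefore write
\[
(G-1)^{h-1}=G'^{\,h-1}+(t-1)B,
\]
where the coefficients of $B$ lie in $\fm^{h-2}$. Define
\[
\phi_\gamma=t^{-\delta_I}\,\eta^{[r]-I}\,\tr_I\big(B\,G\,\rho(Y)\big)\in\Hom(T\otimes T,\QQ).
\]
Let $\kappa$ be the operator on $T\otimes T$ given by $(g_1,g_2)\mapsto(g_1,g_1^{-1}g_2g_1)$. Composing with $\kappa$ replaces $G\rho(Y)$ by $\rho(Y)G$. The trace of $(G-1)^{h-1}[G,\rho(Y)]$ is zero. So \eqref{eq:tr}, after cancelling $t-1$, gives
\begin{equation}\label{eq:key}
\phi_\gamma\circ(1-\kappa)=-\sum_{i\in I_\gamma}\psi_i,\qquad\text{where}\quad\psi_i=\frac{t^{v_i}-1}{t-1}\,\eta^{[r]-i}\lambda_i .
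\end{equation}
The point is that $\psi_i$ does not depend on $\gamma$.

\medskip
\emph{Step 3: the invariant.}
Put $\phi=\sum_\gamma c_\gamma\phi_\gamma$. By \eqref{eq:rel}, \eqref{eq:den} and \eqref{eq:key}, the functional $\phi\circ(1-\kappa)$ takes values in $q\Lambda$. On pairs of words of degree one in $z$, define $\Phi_v$ with values in $\QQ/q\Lambda$ by
\[
\Phi_v(gzg'\otimes g'')=\phi(g'g\otimes g^{-1}g''g),\qquad\Phi_v(g''\otimes gzg')=0,
\]
where $g,g',g''$ do not involve $z$. These expressions are unchanged by simultaneous conjugation by a group-like element not involving $z$. So $\Phi_v$ kills the action of $x$ and of the $y_i$. On $z\cdot(g_1\otimes g_2)$ it takes the value $\phi((1-\kappa)(g_1\otimes g_2))$, which is zero in $\QQ/q\Lambda$. Thus $\Phi_v$ descends to $H^z$.

The functional $\phi$ is a sum of products of $r-2$ elements of $\fm$ in the first variable and one element of $\fm$ in the second. So it vanishes on $F_{r-3}T\otimes T$ and on $T\otimes F_0T$. A Lie word of degree one in $z$ is obtained from $z$ by the action of $L$. Hence, modulo that action, a tensor of filtration degrees $(i,j)$ with $z$ in the first factor lies in $zF_{i-1}T\otimes F_jT$. It follows that $\Phi_v$ kills negligible classes, and that
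\[
\Phi_v(w(\omega))=\phi(\omega).
\]

Finally, $(1-\kappa)\zeta\equiv d\zeta$ modulo $F_{r-3}T\otimes T$. By Step 1, $\psi_i(\zeta)=v_i\zeta_i(v)$. So \eqref{eq:key} gives
\[
pq\,\phi(\omega)=\phi((1-\kappa)\zeta)=-\sum_\gamma c_\gamma\sum_{i\in I_\gamma}v_i\zeta_i(v),
\]
as required.
\end{proof}

\section{The homology of $\dtn$ has torsion at all large primes}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $m\le q$, the hypothesis implies $\log\log m\ge1/c$. By taking $c$ small we may therefore assume that $m$ is as large as we like.

\medskip
\emph{The presentation.}
Let $r$ be the even integer with $m/16<2^r\le m/4$. Choose $h$ maximal such that $K=\binom{3h}{h}$ satisfies $32K+1\le r/2$. Increasing $h$ by one multiplies $K$ by less than $7$, and $K\le8^h$. So $K\ge r/500$ and $h\ge\frac13\log K$. Hence
\[
(h-1)K\ge c_1\log m\,\log\log m
\]
for an absolute constant $c_1>0$. We take $c<c_1/2$. Then $pq\le q^2<2^{(h-1)K}$.

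Since $p\ge m>8K$, Lemmas~\ref{l:small} and~\ref{l:tight} give a $0/1$ presentation of $\ZZ/pq$ that is tight at $p$ and has exactly $r$ relations, of which $\nu\ge r/2$ are empty. One generator $\gamma_0$ generates the group, so we may take $c_{\gamma_0}=1$. Choose $b\in\ZZ^r$ with $Ab=pq\,\gamma_0$. In other words, $b_{I_{\gamma_0}}=pq$, and $b_{I_\gamma}=0$ for $\gamma\neq\gamma_0$.

\medskip
\emph{The torsion classes.}
Let $Q$ be the product of the forms $s_J$ over all nonempty $J\subseteq[r]$ that are not among the $I_\gamma$. It is divisible by every $s_i$, and $\deg Q<m/4$. Put
\[
n_0=\min(n,p-1),\qquad e=n_0-r.
\]
Let $V$ be the free $\Lambda$-module of forms of degree $e-\deg Q$ in the $\nu$ variables $s_i$ for which $C_i$ is empty. Since $e-\deg Q\ge m/2$, the rank $N$ of $V$ satisfies
\[
N\ge(m/2r)^{r/2-1}\ge m^{(\log m)/3}.
\]

For $f\in V$, the vector field $fQ\,b$ has degree $e$ and is logarithmic modulo $pq$. Indeed, for each nonempty $J$, either $s_J$ divides $Q$ or $pq$ divides $b_J$. Proposition~\ref{p:cycle} gives $\zeta_f$ and $\omega_f$, of degree $e-1$ in $x$, with
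\[
\theta(\zeta_f)=fQ\,b,\qquad d\zeta_f=pq\,\omega_f.
\]
We make these choices on a basis of $V$ and extend linearly.

As $e-1<p$, we can polarize $\omega_f$ to a multilinear element $\widetilde\omega_f$ in $n_0-1$ letters. By Lemma~\ref{l:w}(1), the class $w(\widetilde\omega_f)\in H[n_0]$ is killed by $pq$. Let $\iota\colon H[n_0]\to H[n]$ be the substitution
\[
y_1\longmapsto[x'_1,[x'_2,\dots,[x'_{n-n_0},y_1]\dots]],
\]
where the $x'_j$ are new letters. By Proposition~\ref{p:model}(2), the rule
\[
f\longmapsto\iota\,\Pi\, w(\widetilde\omega_f)
\]
defines a linear map from $V$ to the torsion submodule of $\Pi H[n]$.

\medskip
\emph{Their orders.}
Let $f\in V-pV$. By tightness, no factor of $Q$ vanishes identically on the $\FF_p$-vector space $(\ker A)/p$. Neither does the polynomial $f$, since the coordinates of the empty relations are independent linear forms on this space. So $fQ$ restricts to a nonzero polynomial of degree $e<p$. Hence there is $v\in\ker A$ for which $(fQ)(v)$ is a unit in $\Lambda$. Then $v_1$ is a unit too.

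Set all the polarizing letters and all the $x'_j$ equal to $x$. By Lemma~\ref{l:w}(2), this sends $\iota\Pi w(\widetilde\omega_f)$ to $\frac23w(s_1^{n-n_0}\omega_f)$ plus a negligible class. By Proposition~\ref{p:trace}, applied to $s_1^{n-n_0}\zeta_f$, the value of $\Phi_v$ on the result is
\[
-\tfrac23\,v_1^{\,n-n_0}\,(fQ)(v).
\]
This is a unit of $\Lambda$, so it has order $q$ in $\QQ/q\Lambda$.

Thus every $f\notin pV$ maps to a class of order at least $q$, and the kernel of our map is contained in $qV$. Its image is a finite abelian group that surjects onto $V/qV\cong(\ZZ/q)^N$, and so contains a copy of $(\ZZ/q)^N$. The theorem follows from Proposition~\ref{p:model}(1).
\end{proof}

\section{Configuration spaces of the torus}\label{s:torus}

\begin{proof}[Proof of Theorem~\ref{t:torus}]
Since $p>n$, we have $n_0=n$ in Section~\ref{s:proof}. Put $k=n-1$. The classes $\widetilde\omega_f$ are torsion in $(\coker d)[k]$, and the map $f\mapsto\Pi w(\widetilde\omega_f)$ factors through this module by Lemma~\ref{l:w}(1). So $(\coker d)[k]$ contains $(\ZZ/q)^N$.

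Let $X=S^1\times S^1$ and identify $H^1(X;\Lambda)$ with $W$. We use the standard spectral sequence of the arrangement of diagonals \cite{bg,petersen}. It converges to $H_c^*(\Conf_k(X-0);\Lambda)$ and is natural for based self-maps of $X$. Its second page is the homology of the Chevalley--Eilenberg complex with terms
\[
\big(\Sym^i(W\otimes L)\otimes{\textstyle\bigwedge^j}L\big)[k].
\]
The displayed term has total degree $k+j$ and lies in row $i+2j$. Up to sign, the differential replaces a pair of factors $e_1\otimes u$, $e_2\otimes u'$ by the exterior factor $[u,u']$. The complex is graded by the degrees in $e_1$ and $e_2$, where each exterior factor has degree $(1,1)$. Its part of degree $(r-1,1)$ is the map $d$. So $(\coker d)[k]$ is a summand of the second page, in row $r$ and total degree $k+1$.

Let $a$ be a primitive root modulo $p$. Multiplication by $a$ on $X$ acts on row $l$ by $a^l$. In total degrees at most $k+2$, only rows $l\le k+2\le p$ occur. For such $l\ne r$, the number $a^l-a^r$ is a unit in $\Lambda$. The remaining differentials change the row, so none of them affects our term. For the same reason, this term splits off from $H_c^{k+1}(\Conf_k(X-0);\Lambda)$.

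By Poincar\'e duality the last group is $H_{n-2}(\Conf_{n-1}(X-0);\Lambda)$. The theorem follows, because $\Conf_n(X)\cong X\times\Conf_{n-1}(X-0)$.
\end{proof}

\end{document}
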